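\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\newcommand{\var}{{\rm var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of consistency for sharp variance bounds in the finite population with covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The randomization variance of a treatment effect estimator depends on how the potential outcomes are paired, so in general the data can only bound it. Wang, Wang, Miao and Zhou found the sharp bounds given a covariate with $K$ values, and proved that their plug-in estimators are consistent when $K$ grows with the population size $N$. We give a one-page proof of the consistency theorem for the difference-in-means estimator. The only fact about sampling that it uses is the formula for the mean and variance of a sample mean. The proof also gives a finite-sample error bound, needs no lower bound on the stratum proportions, and weakens the condition $K^2\log K/N\to0$ to $K/N\to0$, which cannot be relaxed to $K\le cN$ for any $c>0$. The same argument proves the consistency theorem for the Wald estimator, with no condition on the largest outcome.
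\end{abstract}

\section{Introduction}

Confidence intervals for an average treatment effect require an estimate of the variance of the point estimator. When the potential outcomes are fixed and only the assignment is random, this variance involves the spread of the individual treatment effects, none of which is observed. \citet{Neyman} therefore worked with an upper bound. Sharp bounds given the two marginal distributions were obtained by \citet{Robins} for binary outcomes and by \citet{AGL} in general, and \citet{DFM} brought in covariates through regression.

\citet{WWMZ}, henceforth WWMZ, determined the sharp bounds given a discrete covariate and showed that they can be estimated consistently even when the number $K$ of covariate values diverges. This is their main result (their Theorems 1 and 2; all numbering refers to the arXiv version). The bounds follow quickly from the rearrangement inequality, and the work lies in consistency. Their proof truncates the distribution functions and splits the error into four terms. It then applies a double-integral representation of the Wasserstein distance from \citet{BL}, a Glivenko--Cantelli grid, Hoeffding's inequality for sampling without replacement, and a union bound over strata and grid points.

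We know of no other proof of this theorem. The consistency results of \citet{AGL} and, for regression residuals, of \citet{MG} concern a single pair of marginal distributions and assume that the populations converge weakly. \citet{YZL} study stratified randomization by means of a concentration inequality. \citet{LGBG} treat independent observations with outcomes in a compact set, building on \citet{BBBW} and on the rates of \citet{FG}.

Our first contribution is a shorter proof, which uses none of the steps just listed. We evaluate the population and sample quantile functions at one random stratum and one random rank. The variance formula for a sample mean shows that any fixed threshold separates the two resulting numbers with probability $O(\sqrt{K/N})$. Since both have bounded fourth moments, they are close in mean square, and the theorem follows from the Cauchy--Schwarz inequality. No maximum over strata or thresholds has to be controlled, and for this reason the assumptions can also be weakened.

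The ingredients have precedents. WWMZ already recognized the bounds as averages of squared Wasserstein distances. Our Lemma \ref{lem} rests on an inequality of \citet{Ebr}, which we reprove in one line. Integrating the smaller of a sampling error bound and a tail bound is a familiar device for empirical measures \citep{DM,BL}, and so is summing errors over cells by concavity \citep{BLG,BBBW}. What we add is the way these are combined: the lemma is applied once per treatment group, after averaging over the stratum and the assignment.

Our second contribution concerns noncompliance. The same lemma, together with a short argument for non-monotone estimates of distribution functions, yields the other consistency theorem of WWMZ (their Theorem 6) under weaker conditions.

Section \ref{sec:dim} treats the difference-in-means estimator and Section \ref{sec:wald} the Wald estimator. Section \ref{sec:disc} comments on the scope of the method. The Appendix contains the proofs; the main one, in Section \ref{app:main}, depends on none of the others.

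\section{Variance bounds for the difference-in-means estimator}\label{sec:dim}

\subsection{Preliminaries}

Unit $i\in\{1,\dots,N\}$ has fixed potential outcomes $y_{1i},y_{0i}$ and a covariate $w_i$. The treatment group $S_1$ and the control group $S_0$ form a uniformly random pair of disjoint sets of units of sizes $n_1$ and $n_0$. Put $n=n_1+n_0\le N$ and $m=\min\{n_1,n_0\}$. Limits are taken along a sequence of populations with $N\to\infty$ and $n_t/N\to\rho_t\in(0,1)$ for $t=0,1$.

For $a\in\mathbb{R}^N$, let $\mu(a)$ and $\hat\mu_t(a)$ be the averages of $a_i$ over the population and over $S_t$, and let $\phi^2(a)=\mu(a^2)-\mu(a)^2$. Powers of vectors are taken componentwise. For a set $A$ of units, write $P(A)=|A|/N$ and $\hat P_t(A)=|A\cap S_t|/n_t$. The symbols $\PP$ and $\E$ denote probability and expectation, and $\|X\|_p=(\E|X|^p)^{1/p}$. For a function $H$, let $H^{-1}(u)=\inf\{y:H(y)\ge u\}$.

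Let $\tau=y_1-y_0$. The average treatment effect $\theta=\mu(\tau)$ is estimated by $\hat\theta=\hat\mu_1(y_1)-\hat\mu_0(y_0)$, whose variance is $\sigma^2/(N-1)$ with
\[
\sigma^2=\frac{N}{n_1}\phi^2(y_1)+\frac{N}{n_0}\phi^2(y_0)-\phi^2(\tau)
\]
\citep[Theorem 3]{LD}. Only the last term is unidentifiable.

\subsection{The sharp bound for $\phi^2(\tau)$}

The $K$ distinct values of the covariate divide the units into strata $B_1,\dots,B_K$. Let $\pi_k=P(B_k)$, and let $F_{t\mid k}$ be the distribution function of $y_{ti}$ over $i\in B_k$. Define
\begin{equation}\label{eq:bounds}
\begin{aligned}
\phi^2_{\rm L}&=\sum_{k=1}^K\pi_k\int_0^1\{F_{1\mid k}^{-1}(u)-F_{0\mid k}^{-1}(u)\}^2du-\theta^2,\\
\phi^2_{\rm H}&=\sum_{k=1}^K\pi_k\int_0^1\{F_{1\mid k}^{-1}(u)-F_{0\mid k}^{-1}(1-u)\}^2du-\theta^2.
\end{aligned}
\end{equation}

\begin{theorem}[WWMZ, Theorem 1]\label{thm:bound}
Every population satisfies $\phi^2_{\rm L}\le\phi^2(\tau)\le\phi^2_{\rm H}$. Among the functionals of the $\pi_k$ and $F_{t\mid k}$ that bound $\phi^2(\tau)$ in every population, $\phi^2_{\rm L}$ is the largest lower bound and $\phi^2_{\rm H}$ is the smallest upper bound.
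\end{theorem}

For completeness, the rearrangement argument is given in Section \ref{app:bound}.

\subsection{Estimation of the bound and the confidence interval}

Let $\hat\pi_k=|B_k\cap(S_1\cup S_0)|/n$, and let $\hat F_{t\mid k}$ be the distribution function of $y_{ti}$ over $i\in B_k\cap S_t$. If this set is empty, let $\hat F_{t\mid k}$ be the distribution function of a point mass at zero. The estimators $\hat\phi^2_{\rm L}$ and $\hat\phi^2_{\rm H}$ of WWMZ are obtained by substituting $\hat\pi_k$, $\hat F_{t\mid k}$ and $\hat\theta$ in \eqref{eq:bounds}. We use two conditions.

\begin{condition}\label{c:mom}
$\mu(y_1^4)\le C_M$ and $\mu(y_0^4)\le C_M$, where $C_M>0$ is a constant.
\end{condition}

\begin{condition}\label{c:K}
$K/N\to0$.
\end{condition}

\begin{theorem}\label{thm:main}
If Condition \ref{c:mom} holds and $K\le m$, then
\[
\max\big\{\E|\hat\phi^2_{\rm L}-\phi^2_{\rm L}|,\ \E|\hat\phi^2_{\rm H}-\phi^2_{\rm H}|\big\}\le48\,C_M^{1/2}(K/m)^{1/8}.
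\]
In particular, Conditions \ref{c:mom} and \ref{c:K} imply $(\hat\phi^2_{\rm L},\hat\phi^2_{\rm H})-(\phi^2_{\rm L},\phi^2_{\rm H})\stackrel{P}{\to}0$.
\end{theorem}

The proof is in Section \ref{app:main}. Theorem 2 of WWMZ asserts the same convergence under Condition \ref{c:mom}, a bound $\pi_k\ge C_\pi/K$ with $C_\pi>0$, and $K^2\log K/N\to0$. The last assumption implies Condition \ref{c:K}, so their theorem follows in full. Our convention for empty sets is immaterial under their assumptions: by Chebyshev's inequality and \eqref{eq:var} below, some $B_k\cap S_t$ is empty with probability at most $2\sum_k(m\pi_k)^{-1}\le2K^2/(C_\pi m)\to0$.

The next example shows that Condition \ref{c:K} cannot be replaced by $K\le cN$, however small $c>0$ is.

\begin{example}
Fix an integer $b\ge1$, and let $N=2bK$ and $n_1=n_0=N/2$. In each stratum let $b$ units have $y_{1i}=y_{0i}=1$ and $b$ units have $y_{1i}=y_{0i}=0$, so that $\phi^2_{\rm L}=0$. With probability tending to $4^{-b}$, the treated units of a given stratum are exactly those with outcome $1$. Hence $\hat\phi^2_{\rm L}+\hat\theta^2$, which lies in $[0,1]$, has mean at least $4^{-b}+o(1)$. Since $\hat\theta\stackrel{P}{\to}0$, the estimator $\hat\phi^2_{\rm L}$ is inconsistent.
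\end{example}

We turn to inference. Let $\hat\phi_t^2=n_t\{\hat\mu_t(y_t^2)-\hat\mu_t(y_t)^2\}/(n_t-1)$ and
\[
\hat\sigma^2=\frac{N}{n_1}\hat\phi_1^2+\frac{N}{n_0}\hat\phi_0^2-\hat\phi^2_{\rm L}.
\]
Let $I_N$ be the closed interval with endpoints $\hat\theta\pm q_{\alpha/2}(\max\{\hat\sigma^2,0\}/N)^{1/2}$, where $q_{\alpha/2}$ is the standard normal quantile of order $1-\alpha/2$.

\begin{corollary}\label{cor}
Fix $L_1,L_2>0$ and a sequence $K_N=o(N)$. Let $\mathcal P_N$ consist of the populations of size $N$ with $K\le K_N$, $\mu(y_t^4)\le L_1$ for $t=0,1$, and $\sigma^2\ge L_2$. Then $\liminf_{N\to\infty}\inf_{\mathcal P_N}\PP(\theta\in I_N)\ge1-\alpha$.
\end{corollary}

The proof is in Section \ref{app:cor}. Theorem 3 of WWMZ assumes a lower bound on $\phi^2(y_1)$ and $\phi^2(y_0)$ rather than on $\sigma^2$. When $\rho_1+\rho_0<1$ it follows from Corollary \ref{cor}, because the Cauchy--Schwarz inequality gives $\sigma^2\ge(1-n/N)\{\phi^2(y_1)+\phi^2(y_0)\}$. When every unit is enrolled, their assumption is not sufficient.

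\begin{example}
Let $n_1=n_0=m=N/2$. Take two strata of equal size, with $(y_{1i},y_{0i})=(1,-1)$ in one and $(-1,1)$ in the other. Then $\hat\theta=\theta=0$. With $x=\hat\mu_1(y_1)$ and $|x|<1$, we have $\hat\phi^2_{\rm L}=4$ and $\hat\sigma^2=4(1-mx^2)/(m-1)$. By the normal limit of the hypergeometric law, $2mx^2$ converges in distribution to $\chi_1^2$, so $\PP(\hat\sigma^2<0)\to\PP(\chi_1^2>2)>0.15$. Now add to $y_{11}$ a number $\eta_N>0$ so small that each of the finitely many negative values of $\hat\sigma^2$ stays negative. Then $|\hat\theta-\theta|=\eta_N/N>0$ for every assignment, and the coverage of $I_N$ is eventually below $0.85$ for every $\alpha$.
\end{example}

\section{Variance bounds for the Wald estimator}\label{sec:wald}

\subsection{The sharp bound under noncompliance}

Let $d_{ti}\in\{0,1\}$ be the treatment received by unit $i$ under assignment $t$. Compliers are the units with $(d_{1i},d_{0i})=(1,0)$, and $\pi_{\rm c}$ is their proportion.

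\begin{assumption}\label{a:iv}
Every unit has $d_{1i}\ge d_{0i}$, every unit with $d_{1i}=d_{0i}$ has $y_{1i}=y_{0i}$, and $\pi_{\rm c}\ge C_0$ for a constant $C_0>0$.
\end{assumption}

The average effect among compliers is then $\theta_{\rm c}=\theta/\pi_{\rm c}$. The Wald estimator is $\hat\theta_{\rm c}=\hat\theta/\hat\pi_{\rm c}$, where $\hat\pi_{\rm c}=\hat\mu_1(d_1)-\hat\mu_0(d_0)$. Put $\tilde y_t=y_t-\theta_{\rm c}d_t$ and $\tilde\tau=\tilde y_1-\tilde y_0$. The unidentifiable term in the asymptotic variance of $\hat\theta_{\rm c}$ is $\phi^2(\tilde\tau)$.

Let $N\lambda_k$ be the number of compliers in $B_k$, and let $\tilde F_{t\mid k}$ be the distribution function of $\tilde y_{ti}$ among them. Omitting strata without compliers, define
\begin{equation}\label{eq:boundsc}
\begin{aligned}
\tilde\phi^2_{\rm L}&=\sum_k\lambda_k\int_0^1\{\tilde F_{1\mid k}^{-1}(u)-\tilde F_{0\mid k}^{-1}(u)\}^2du,\\
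\tilde\phi^2_{\rm H}&=\sum_k\lambda_k\int_0^1\{\tilde F_{1\mid k}^{-1}(u)-\tilde F_{0\mid k}^{-1}(1-u)\}^2du.
\end{aligned}
\end{equation}

\begin{theorem}[WWMZ, Theorem 5]\label{thm:boundc}
Under Assumption \ref{a:iv}, $\tilde\phi^2_{\rm L}\le\phi^2(\tilde\tau)\le\tilde\phi^2_{\rm H}$, and these bounds are sharp among functionals of the $\lambda_k$ and $\tilde F_{t\mid k}$.
\end{theorem}

This is proved together with Theorem \ref{thm:bound} in Section \ref{app:bound}.

\subsection{Estimation of the bound}

For $s,t\in\{0,1\}$, let $A_{stk}(y)=\{i\in B_k:d_{si}=t,\ y_{si}\le y\}$, and put
\[
G_{tk}(y)=\hat P_t(A_{ttk}(y))-\hat P_{1-t}(A_{1-t,t,k}(y)),\qquad
\hat\lambda_{tk}=G_{tk}(\infty),\qquad H_{tk}=G_{tk}/\hat\lambda_{tk}.
\]
In this notation, the estimators $\check\phi^2_{\rm L}$ and $\check\phi^2_{\rm H}$ of WWMZ are obtained from \eqref{eq:boundsc} by replacing $\lambda_k$ with $\hat\lambda_{1k}$ and $\tilde F_{t\mid k}(y)$ with $\check F_{t\mid k}(y)=H_{tk}(y+t\hat\theta_{\rm c})$. The functions $H_{tk}$ need not be monotone.

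\begin{condition}\label{c:c}
$\lambda_k\ge C_\lambda/K$ for all $k$, where $C_\lambda>0$ is a constant, and $K^2/N\to0$.
\end{condition}

\begin{theorem}\label{thm:wald}
Suppose that Assumption \ref{a:iv} and Conditions \ref{c:mom} and \ref{c:c} hold. Then the estimators are well defined with probability tending to one, and $(\check\phi^2_{\rm L},\check\phi^2_{\rm H})-(\tilde\phi^2_{\rm L},\tilde\phi^2_{\rm H})\stackrel{P}{\to}0$.
\end{theorem}

The proof is in Section \ref{app:wald}. The result contains Theorem 6 of WWMZ, which requires $K^2\log K\max\{1,\max_{t,i}y_{ti}^4\}/N\to0$ in place of $K^2/N\to0$.

\section{Discussion}\label{sec:disc}

The sharp bounds are averages over strata and ranks, so their estimation requires the sample quantiles to be accurate only on average. Under perfect compliance this makes uniform convergence unnecessary, and small or unobserved strata need no separate treatment. Under noncompliance some uniformity returns, because the denominators $\hat\lambda_{tk}$ must stay positive and the inverse of $H_{tk}$ depends on its running maximum. We have not optimized the exponent $1/8$ in Theorem \ref{thm:main}, and we do not claim that Condition \ref{c:c} is necessary.

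\appendix
\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proof of Theorems \ref{thm:bound} and \ref{thm:boundc}}\label{app:bound}

\begin{proof}
This is the classical argument, also used by WWMZ. We have $\phi^2(\tau)=\mu(\tau^2)-\theta^2$. The two integrals in \eqref{eq:bounds} are the mean squared differences within $B_k$ when the values of $y_1$ and $y_0$ are paired in the same order and in opposite orders. If $a\le a'$ and $b\le b'$, then
\[
(a-b')^2+(a'-b)^2-(a-b)^2-(a'-b')^2=2(a'-a)(b'-b)\ge0.
\]
Sorting by successive exchanges therefore shows that these two pairings minimize and maximize the mean squared difference, which gives the bounds. Permuting the values of $y_0$ within strata changes neither $\pi_k$, $F_{t\mid k}$ nor $\theta$. So each bound is attained by a population with the same $\pi_k$ and $F_{t\mid k}$, and no valid functional of these quantities can improve it.

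Under Assumption \ref{a:iv}, $\tilde\tau$ has mean zero and vanishes outside the compliers. Apply the same argument to the compliers of each stratum. Permuting their values of $y_0$ preserves Assumption \ref{a:iv}, $\theta_{\rm c}$, $\lambda_k$ and $\tilde F_{t\mid k}$, and Theorem \ref{thm:boundc} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Each of $S_1$, $S_0$ and $S_1\cup S_0$ is a simple random sample of some size $r\ge m$. The mean $\bar a$ of a fixed vector $a$ over such a sample satisfies \citep[Chapter 2]{Cochran}
\begin{equation}\label{eq:var}
\E\bar a=\mu(a),\qquad\var(\bar a)=\frac{N-r}{N-1}\,\frac{\phi^2(a)}{r}\le\frac{\mu(a^2)}{m}.
\end{equation}
Hence, for fixed disjoint sets of units $A_1,\dots,A_L$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cells}
\E\sum_{l=1}^L|\hat P_t(A_l)-P(A_l)|\le\sum_{l=1}^L\sqrt{P(A_l)/m}\le\sqrt{L/m}.
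\end{equation}
Say that $y$ \emph{separates} two numbers if exactly one of them is at most $y$.

\begin{lemma}\label{lem}
Suppose that $\E X^4\le M$, that $\E\hat X^4\le M$, and that each $y\in\mathbb R$ separates $X$ and $\hat X$ with probability at most $\delta$. Then $\E(\hat X-X)^2\le8\sqrt{2M\delta}$.
\end{lemma}

\begin{proof}
For $a\le b$ we have $(b-a)^2\le4\int_a^b|y|\,dy$, since among intervals of a given length the one centered at zero minimizes the integral. If $y$ separates $X$ and $\hat X$, then $X^4+\hat X^4\ge y^4$, which has probability at most $2M/y^4$. By Tonelli's theorem,
\[
\E(\hat X-X)^2\le4\int_{\mathbb R}|y|\min\{\delta,2M/y^4\}\,dy=8\sqrt{2M\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale the outcomes so that $C_M=1$, and put $\epsilon=K/m\le1$. Draw a stratum $J$ with $\PP(J=k)=\pi_k$ and a uniform variable $U_1$ on $(0,1)$, independently of each other and of the assignment. Take $U_0=U_1$ for the lower bound and $U_0=1-U_1$ for the upper bound. Set
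\[
X_t=F_{t\mid J}^{-1}(U_t),\qquad\hat X_t=\hat F_{t\mid J}^{-1}(U_t).
\]
Given that $J=k$ and that $B_k\cap S_t$ is nonempty, $\hat X_t$ is distributed as the outcome of a uniform unit of $B_k\cap S_t$, which by symmetry is a uniform unit of $B_k$. If the set is empty, $\hat X_t=0$. Thus $\E\hat X_t^4\le\E X_t^4=\mu(y_t^4)\le1$.

Fix $y$, and let $A_k=\{i\in B_k:y_{ti}\le y\}$. We have $\hat P_t(A_k)=\hat F_{t\mid k}(y)\hat P_t(B_k)$, even when $B_k\cap S_t$ is empty, and so
\[
\pi_k\{\hat F_{t\mid k}(y)-F_{t\mid k}(y)\}=\{\hat P_t(A_k)-P(A_k)\}-\hat F_{t\mid k}(y)\{\hat P_t(B_k)-P(B_k)\}.
\]
For a distribution function $F$, the inequalities $F^{-1}(u)\le y$ and $u\le F(y)$ are equivalent. Therefore, by \eqref{eq:cells},
\[
\PP(y\text{ separates }X_t\text{ and }\hat X_t)=\E\sum_{k=1}^K\pi_k|\hat F_{t\mid k}(y)-F_{t\mid k}(y)|\le2\epsilon^{1/2}.
\]
Lemma \ref{lem} now gives $\|\hat X_t-X_t\|_2\le4\epsilon^{1/8}$.

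Let $Z=X_1-X_0$, $\hat Z=\hat X_1-\hat X_0$ and $R=\hat\pi_J/\pi_J$. The bound under study equals $\E Z^2-\theta^2$, and its estimator equals $\E(R\hat Z^2\mid S_1,S_0)-\hat\theta^2$. By \eqref{eq:var}, $\E(R-1)^2=\sum_k\var(\hat\pi_k)/\pi_k\le\epsilon$ and $\|\hat\theta-\theta\|_2\le2m^{-1/2}\le2\epsilon^{1/2}$. Each of $\|Z\|_4$, $\|\hat Z\|_4$ and $|\theta|$ is at most $2$. So the mean absolute error of the estimator is at most
\begin{align*}
&\E|(R-1)\hat Z^2|+\E|\hat Z^2-Z^2|+\E|\hat\theta^2-\theta^2|\\
&\qquad\le\|R-1\|_2\|\hat Z\|_4^2+\|\hat Z-Z\|_2\|\hat Z+Z\|_2+\|\hat\theta-\theta\|_2\|\hat\theta+\theta\|_2\\
&\qquad\le\epsilon^{1/2}\cdot4+8\epsilon^{1/8}\cdot4+2\epsilon^{1/2}\cdot6\le48\epsilon^{1/8}.
\end{align*}
Under Condition \ref{c:K} we have $\epsilon\to0$, and Markov's inequality gives consistency.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{app:cor}

\begin{proof}
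It suffices to treat an arbitrary sequence of populations in $\mathcal P_N$, since the $N$th may be chosen with coverage within $1/N$ of the infimum. Applying \eqref{eq:var} to $y_t$ and $y_t^2$ gives $\hat\phi_t^2-\phi^2(y_t)\stackrel{P}{\to}0$. Theorems \ref{thm:bound} and \ref{thm:main} and the bound $\sigma^2\ge L_2$ then give $\hat\sigma^2/\sigma^2\ge1+o_p(1)$.

We use Theorem 4 of \citet{LD}, treating any unenrolled units as a third group with coefficient zero. It states that $(\hat\theta-\theta)/\var(\hat\theta)^{1/2}$ is asymptotically standard normal if
\[
\max_{t,i}\frac{\{y_{ti}-\mu(y_t)\}^2}{n_t^2\,\var(\hat\theta)}\to0.
\]
Here the numerator is at most $4(NL_1)^{1/2}$ and the denominator is at least $m^2L_2/N$, so the condition holds. Hence $\liminf_N\PP(\theta\in I_N)\ge1-\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:wald}}\label{app:wald}

\begin{proof}
Let $F^{\rm c}_{tk}$ be the distribution function of $y_{ti}$ among the compliers in $B_k$. By Assumption \ref{a:iv}, $A_{1-t,t,k}(y)$ consists exactly of the noncompliers in $A_{ttk}(y)$. Hence $\E G_{tk}(y)=\lambda_kF^{\rm c}_{tk}(y)$. Put
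\[
\Delta=\max_{t,k}|\hat\lambda_{tk}/\lambda_k-1|,\qquad e_{tk}=\sup_y|G_{tk}(y)-\lambda_kF^{\rm c}_{tk}(y)|.
\]

We first show that $\hat\theta_{\rm c}-\theta_{\rm c}$, $\Delta$ and $\sum_ke_{tk}$ tend to zero in probability. For the first, \eqref{eq:var} shows that $\hat\theta$ and $\hat\pi_{\rm c}$ are consistent, while $\theta$ is bounded and $\pi_{\rm c}\ge C_0$. For the second, \eqref{eq:var} gives $\var(\hat\lambda_{tk})\le4\pi_k/m$, so
\[
\E\Delta^2\le\sum_{t,k}\frac{4\pi_k}{m\lambda_k^2}\le\frac{8K^2}{C_\lambda^2m}\to0.
\]
For the third, fix $s$ and $t$. Sort each set $A_{stk}(\infty)$ by $y_{si}$, and cut it into consecutive blocks of $b=\lceil\sqrt N\rceil$ units, the last possibly shorter. There are at most $\sqrt N+K$ blocks in all. Each $A_{stk}(y)$ is a union of blocks and a remainder of at most $b$ units, on which $\hat P_s$ and $P$ differ by at most $b/m$. Applying \eqref{eq:cells} to the blocks and adding over $s=0,1$ gives
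\[
\E\sum_ke_{tk}\le2\{(\sqrt N+K)/m\}^{1/2}+2Kb/m\to0.
\]

Now fix an assignment with $\Delta\le1/2$. All $\hat\lambda_{tk}$ and $\hat\pi_{\rm c}=\sum_k\hat\lambda_{1k}$ are then positive. Each $H_{tk}$ is a right-continuous step function that starts at $0$ and ends at $1$, so the estimators are well defined. Draw $J,U_1,U_0$ as in Section \ref{app:main}, but with $\PP(J=k)=\lambda_k/\pi_{\rm c}$, and set
\[
X_t=(F^{\rm c}_{tJ})^{-1}(U_t),\qquad\hat X_t=H_{tJ}^{-1}(U_t).
\]
From here on, $\PP$, $\E$ and the norms refer to these draws only. We check the hypotheses of Lemma \ref{lem}.

Since $|\hat\lambda_{tk}-\lambda_k|\le e_{tk}$, we have $\sup_y|H_{tk}(y)-F^{\rm c}_{tk}(y)|\le2e_{tk}/\hat\lambda_{tk}\le4e_{tk}/\lambda_k$. Following WWMZ, we pass to the running maximum: $H_{tk}^{-1}(u)\le y$ if and only if $u\le\max_{v\le y}H_{tk}(v)$. As $F^{\rm c}_{tk}$ is nondecreasing, this maximum is also within $4e_{tk}/\lambda_k$ of $F^{\rm c}_{tk}(y)$. So each $y$ separates $X_t$ and $\hat X_t$ with probability at most $\delta_t=4\sum_ke_{tk}/C_0$.

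Next, $H_{tk}^{-1}(u)=y$ forces $H_{tk}(y-)<u\le H_{tk}(y)$, and upward jumps of $G_{tk}$ come only from units of $S_t$. Thus $\PP(\hat X_t=y\mid J=k)\le\hat P_t(\{i\in B_k:y_{ti}=y\})/\hat\lambda_{tk}$. Since $\lambda_k/\hat\lambda_{tk}\le2$,
\[
\E\hat X_t^4\le\frac{2\hat\mu_t(y_t^4)}{\pi_{\rm c}}\le M,\qquad\text{where }M=\frac{2NC_M}{mC_0}=O(1).
\]
Also $\E X_t^4\le C_M/C_0\le M$. Lemma \ref{lem} gives $\|\hat X_t-X_t\|_2^2\le8\sqrt{2M\delta_t}$.

Finally, let $Z=X_1-X_0-\theta_{\rm c}$ and $\hat Z=\hat X_1-\hat X_0-\hat\theta_{\rm c}$. We have $\tilde F_{t\mid k}^{-1}=(F^{\rm c}_{tk})^{-1}-t\theta_{\rm c}$ and $\check F_{t\mid k}^{-1}=H_{tk}^{-1}-t\hat\theta_{\rm c}$. So the bound under study equals $\pi_{\rm c}\|Z\|_2^2$, and its estimator lies between $(1-\Delta)\pi_{\rm c}\|\hat Z\|_2^2$ and $(1+\Delta)\pi_{\rm c}\|\hat Z\|_2^2$. Here $\|Z\|_2=O(1)$ and
\[
\big|\|\hat Z\|_2-\|Z\|_2\big|\le\sum_{t=0}^1(128M\delta_t)^{1/4}+|\hat\theta_{\rm c}-\theta_{\rm c}|.
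\]
As functions of the assignment, this upper bound and $\Delta$ tend to zero in probability, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aronow et~al.(2014)]{AGL}
Aronow, P.~M., D.~P. Green, and D.~K.~K. Lee (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.

\bibitem[Backhoff et~al.(2022)]{BBBW}
Backhoff, J., D.~Bartl, M.~Beiglb\"ock, and J.~Wiesel (2022). Estimating processes in adapted Wasserstein distance. \emph{Ann. Appl. Probab.} 32, 529--550.

\bibitem[Bobkov and Ledoux(2019)]{BL}
Bobkov, S. and M.~Ledoux (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261(1259).

\bibitem[Boissard and Le~Gouic(2014)]{BLG}
Boissard, E. and T.~Le~Gouic (2014). On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 539--563.

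\bibitem[Cochran(1977)]{Cochran}
Cochran, W.~G. (1977). \emph{Sampling Techniques} (3rd ed.). Wiley.

\bibitem[Dedecker and Merlev\`ede(2017)]{DM}
Dedecker, J. and F.~Merlev\`ede (2017). Behavior of the Wasserstein distance between the empirical and the marginal distributions of stationary $\alpha$-dependent sequences. \emph{Bernoulli} 23, 2083--2127.

\bibitem[Ding et~al.(2019)]{DFM}
Ding, P., A.~Feller, and L.~Miratrix (2019). Decomposing treatment effect variation. \emph{J. Amer. Statist. Assoc.} 114, 304--317.

\bibitem[\`Ebralidze(1971)]{Ebr}
\`Ebralidze, Sh.~S. (1971). Inequalities for the probabilities of large deviations in terms of pseudomoments. \emph{Theory Probab. Appl.} 16. The inequality is quoted in Section 1 of Dedecker and Merlev\`ede (2017).

\bibitem[Fournier and Guillin(2015)]{FG}
Fournier, N. and A.~Guillin (2015). On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 707--738.

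\bibitem[Li and Ding(2017)]{LD}
Li, X. and P.~Ding (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.

\bibitem[Lin et~al.(2026)]{LGBG}
Lin, S., Z.~Gao, J.~Blanchet, and P.~Glynn (2026). Causal partial identification via conditional optimal transport. \emph{Proceedings of AISTATS 2026}. arXiv:2506.00257.

\bibitem[Mikhaeil and Green(2024)]{MG}
Mikhaeil, J.~M. and D.~P. Green (2024). Sharp bounds on the variance of general regression adjustment in randomized experiments. arXiv:2411.00191.

\bibitem[Neyman(1923)]{Neyman}
Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.

\bibitem[Robins(1988)]{Robins}
Robins, J.~M. (1988). Confidence intervals for causal parameters. \emph{Stat. Med.} 7, 773--785.

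\bibitem[Wang et~al.(2024)]{WWMZ}
Wang, R., Q.~Wang, W.~Miao, and X.~Zhou (2024). Sharp bounds for variance of treatment effect estimators in the presence of covariates. \emph{Statist. Sinica} 34, 999--1021. arXiv:2011.09829.

\bibitem[Yu et~al.(2024)]{YZL}
Yu, H., K.~Zhu, and H.~Liu (2024). Sharp variance estimator and causal bootstrap in stratified randomized experiments. arXiv:2401.16667.

\end{thebibliography}

\end{document}
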